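\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbM}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Applying matrix product operators at the scale of their norm]
{Applying matrix product operators on a quantum computer at the scale of their norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
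The known ways of applying a general matrix product operator $M$ on a quantum computer divide it by a constant which can be exponentially larger than $\|M\|$. We remove this loss whenever the input state can be prepared repeatedly. A polynomial time quantum algorithm finds a number $\alpha\leq\|M\|$ and a circuit which applies $M$ to the given state with normalisation $\alpha$ and error at most $\eps\|M\|$. It requires no assumption on the tensors and no estimate of $\|M\|$. Consequently, every Hamiltonian in matrix product form can be simulated in time polynomial in its description and in a bound on its norm, and tensor networks on a grid can be evaluated at the scale of the norms of their transfer matrices. We also show that approximating the norm of a matrix product operator is $\QMA$-complete.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\cH=\cH_1\otimes\cdots\otimes\cH_N$, where each \emph{site} $\cH_j$ is a copy of $\bbC^d$. For $1\leq j\leq N$, let $A_j$ be a $D_j\times D_{j-1}$ matrix with entries in $B(\cH_j)$, where $D_0=D_N=1$. The operator
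\[
M=A_NA_{N-1}\cdots A_1\in B(\cH)
\]
is the \emph{matrix product operator} (MPO) with \emph{tensors} $A_1,\ldots,A_N$ and \emph{bond dimension} $D=\max_jD_j$. This is a standard format for Hamiltonians, transfer matrices of lattice models and discretised differential operators.

A quantum computer applies a non-unitary operator by dilating it. If $U$ is a circuit acting on $\cH$ and some ancillary qubits, then its \emph{corner} $C\in B(\cH)$ is its compression to the subspace where all ancillas are zero. When $\alpha C=M$, the circuit is called a \emph{block encoding} of $M$ with \emph{normalisation} $\alpha$. Running it on a unit vector $\psi$ and measuring the ancillas applies $M$ with probability $\|M\psi\|^2/\alpha^2$. The normalisation also governs the cost of the algorithms built on block encodings \cite{GSLW}. Its best possible value is $\|M\|$.

\bigskip

\noindent\textbf{The normalisation problem.} Given the tensors of an MPO $M$, can a quantum computer apply $M$ in polynomial time, with a normalisation comparable to $\|M\|$?

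\bigskip

Nibbi and Mendl \cite{NM} dilate the tensors one at a time, and obtain the normalisation $\prod_j\|A_j\|$. They point out that the probability of success then typically decays exponentially with $N$, mitigate this for finite chains, and leave the matter for future work \cite[Section VII]{NM}. The same product of local norms is the error scale in the earlier algorithm of Arad and Landau for evaluating tensor networks \cite[Theorem 3.4]{AL}. Changing the tensors does not help in general, since this product can exceed $\|M\|$ exponentially for every representation of $M$ (Example \ref{E:swap}). Dumitrescu \cite{Dum} uses linear combinations of unitaries, where the normalisation is a sum of absolute values over all paths through the tensors. For a large class of unitary MPOs, Styliaris, Trivedi and Cirac \cite{STC} construct circuits of polynomial depth, with an exponent depending on the tensors.

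There is also a computational obstacle. Spectral questions about MPOs are $\NP$-hard \cite{KGE,KESRD}. Moreover, Issel \cite[Section 7.4]{Iss} shows that, unless $\mathsf P=\NP$, no efficient classical preprocessing returns an optimally normalised representation together with its exact scale, even for diagonal MPOs. A solution therefore cannot begin by computing $\|M\|$.

We solve the normalisation problem in the setting where copies of the input state are available. This is the setting of any procedure which is repeated until it succeeds, and of any algorithm which prepares its own input. The copies are used to choose bases of the spaces $\bbC^{D_j}$, so the resulting circuit depends on the state.

The paper is arranged as follows. Section \ref{S:prelim} fixes the model of computation and recalls the tools that we use. Section \ref{S:red} reduces the problem to finding bases in which a certain least squares problem has a small minimum. In Section \ref{S:gauge} we find such bases in one sweep along the chain, and obtain our main result (Theorem \ref{T:main}).

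\begin{thm}\label{T:A}
There is a quantum algorithm which receives the tensors of an MPO $M$, a number $\eps>0$ and copies of an unknown state $\rho$, and runs in time polynomial in the size of the tensors and in $1/\eps$. With high probability, it returns a number $0\leq\alpha\leq\|M\|$ and a circuit whose corner $C$ satisfies
\[
\|(\alpha C-M)\rho^{1/2}\|_2\leq\eps\|M\|.
\]
\end{thm}

Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. For a pure state $\psi$ we get
\[
\|C\psi\|\geq\|M\psi\|/\|M\|-\eps,
\]
so up to $\eps$ the amplitude of success is at least that of an optimal block encoding. The running time is polynomial in $N$, $D$ and $d$ jointly, and no condition number enters it. We have not tried to optimise the exponent.

Section \ref{S:app} contains the consequences. We show that evolution under an MPO Hamiltonian can be simulated efficiently (Corollary \ref{C:ham}). Given any bound $\beta\geq\|M\|$, an algorithm which prepares its own input may use a block encoding of $M$ with normalisation $\beta$ as a subroutine, at polynomial cost (Corollary \ref{C:sub}). For tensor networks on a grid, we replace the product of the norms of the individual tensors in the Arad--Landau scale by the product of the norms of the rows (Corollary \ref{C:grid}). Finally, we determine the complexity of the norm itself (Theorem \ref{T:qma}).

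\begin{thm}\label{T:B}
Given the tensors of an MPO $M$ and a positive integer $p$ in unary, it is $\QMA$-complete to decide whether $\|M\|\geq1+1/p$ or $\|M\|\leq1$.
\end{thm}

Hardness follows easily from known results on local Hamiltonians, and the new assertion is membership in $\QMA$. The dependence on $\rho$ cannot be removed from Theorem \ref{T:A} unless $\QMA=\BQP$ (Example \ref{E:state}).

\section{Preliminaries and conventions}\label{S:prelim}

\subsection{Matrix product operators}
Tensors are given by listing their entries, which are Gaussian rationals. The \emph{size} of the tensors is the total bit length of this list, which dominates $N$, $D$ and $d$. Spaces are embedded in registers of qubits by padding operators with zeros. We suppress identity tensor factors. Thus $A_j$ also denotes an operator from $\bbC^{D_{j-1}}\otimes\cH$ to $\bbC^{D_j}\otimes\cH$, and scalar matrices act on the first factor of such spaces.

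Given a state $\rho$ on $\cH$, we let $\psi\in\cH\otimes\cK$ be any purification of it. Then $\|T\psi\|=\|T\rho^{1/2}\|_2$ for every operator $T$ defined on $\cH$. The space $\cK$ is used only in the analysis.

Write $A_j=\sum_{s,t=1}^dA_j^{st}\otimes e_{st}$, where the $e_{st}$ are the matrix units and the $A_j^{st}$ are scalar matrices. For $X\in\bbM_{D_{j-1}}$ put
\[
\Lambda_j(X)=\tr_{\cH_j}\bigl(A_j(X\otimes I_{\cH_j})A_j^*\bigr)=\sum_{s,t}A_j^{st}X(A_j^{st})^*.
\]
Since $\|M\|_2^2=\Lambda_N\circ\cdots\circ\Lambda_1(1)$, one can decide in polynomial time whether $M=0$.

The next example shows that dilating the tensors separately cannot solve the problem, however they are chosen.

\begin{eg}\label{E:swap}
Let $N$ be even and let $M=W^{\otimes N/2}$, where $W=\sum_{s,t}e_{st}\otimes e_{ts}$ is the flip. Then $\|M\|=1$. Define a linear map $\mu:B(\cH)\to\bbM_d$ by
\[
\mu(x_1\otimes\cdots\otimes x_N)=x_N\cdots x_1.
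\]
For any representation $M=A_N\cdots A_1$, the matrix $\mu(M)$ is the product of the $A_j$ viewed as block matrices over a single copy of $\bbM_d$. On the other hand $\sum_{s,t}e_{ts}e_{st}=dI$. Hence
\[
\prod_j\|A_j\|\geq\|\mu(M)\|=d^{N/2}.
\]
\end{eg}

\subsection{Block encodings}
A circuit is a sequence of one- and two-qubit gates. We call a contraction $T$ \emph{encodable} if, from the classical data which determine it and from $\eta>0$, one can write down a circuit whose corner is within $\eta$ of $T$, in time polynomial in the size of the data and in $1/\eta$. Lipschitz constants and inverse accuracy parameters among the data are counted in unary.

If $T=\sum_i\sigma_iw_iv_i^*$ is a singular value decomposition and $f$ is an odd function, we put $f[T]=\sum_if(\sigma_i)w_iv_i^*$. The following facts are standard.

\begin{thm}\label{T:tools}
The following statements hold.
\begin{enumerate}
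\item An explicitly listed contraction, acting on some of the qubits, is encodable. The adjoint of an encodable contraction is encodable. So are products, direct sums, and linear combinations $\sum_ic_iT_i$ with $\sum_i|c_i|\leq1$, of polynomially many encodable contractions.
\item If $T$ is encodable and $f:[-1,1]\to[-1,1]$ is odd, Lipschitz and computable in polynomial time, then $f[T]$ is encodable.
\item If $T$ is encodable, then $\tr(\rho T)$ can be estimated to within $\eta$, with probability at least $1-\gamma$, in time polynomial in the size of the data, $1/\eta$ and $\log(1/\gamma)$. The copies of $\rho$ are measured one at a time.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) consists of unitary synthesis on logarithmically many qubits and the arithmetic of block encodings in \cite{GSLW}. For (2), Jackson's theorem gives an odd real polynomial of degree $O(\mathrm{Lip}(f)/\eta)$ which is bounded by $1$ and is within $\eta/2$ of $f$ on $[-1,1]$. The singular value transformation of \cite{GSLW} applies such a polynomial with a number of calls to the block encoding of $T$ which is linear in the degree. An error $\eta'$ in that block encoding causes an error $O(\text{degree}\cdot\sqrt{\eta'})$, and the required angles can be computed in polynomial time \cite{GSLW,Haah}. Statement (3) is the Hadamard test.
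\end{proof}

We will only nest these operations a bounded number of times, so that all costs remain polynomial. Our main use of them concerns regularised least squares.

\begin{lem}\label{L:ls}
Let $L$ be an operator on a finite-dimensional Hilbert space $\cE$, let $\iota:\cH\to\cE$ be an isometry and let $\delta>0$. Put
\[
S=(L^*L+\delta^2)^{-1}L^*\iota,\qquad Q=\delta^2\iota^*(LL^*+\delta^2)^{-1}\iota.
\]
Then $0\leq Q\leq I$, and for every $\xi\in\cH\otimes\cK$ we have
\[
\langle Q\xi,\xi\rangle=\min_{u\in\cE\otimes\cK}\bigl(\|Lu-\iota\xi\|^2+\delta^2\|u\|^2\bigr).
\]
The minimum is attained at $u=S\xi$. If $\iota$ and $L/\lambda$ are encodable, then so are $2\delta S$ and $I-Q$, at a cost polynomial in $\lambda/\delta$.
\end{lem}

\begin{proof}
The normal equations give the minimiser $u=S\xi$, for which
\[
Lu-\iota\xi=-\delta^2(LL^*+\delta^2)^{-1}\iota\xi.
\]
Substituting gives the stated minimum. Next, let
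\[
f(x)=\frac{2\delta\lambda x}{\lambda^2x^2+\delta^2},\qquad g(x)=\frac{\lambda x}{(\lambda^2x^2+\delta^2)^{1/2}}.
\]
These functions are odd, bounded by $1$ and $(2\lambda/\delta)$-Lipschitz. We have $2\delta S=f[L^*/\lambda]\iota$, and $I-Q=Y^*Y$ with $Y=g[L^*/\lambda]\iota$. Now apply Theorem \ref{T:tools}.
\end{proof}

\section{A reduction to a least squares problem}\label{S:red}

An iterated matrix product is a corner of the inverse of a bidiagonal matrix. Combined with quantum linear system solvers \cite{HHL}, this classical observation has been used for differential equations \cite{Ber} and for products all of whose partial products are bounded \cite{FR}. The partial products of our tensors may be exponentially large, and we will not attempt to make the bidiagonal matrix well conditioned. Instead, we look for bases in which the system has a short approximate solution for the given input, and in which residuals are not amplified on their way to the end of the chain.

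We first introduce a way of measuring this amplification. Throughout the section $M\neq0$. For $0\leq j\leq N$ let
\[
R_j=A_N\cdots A_{j+1}.
\]
This is a row of $D_j$ operators on $\cH_{>j}=\cH_{j+1}\otimes\cdots\otimes\cH_N$, with $R_0=M$ and $R_N=1$. Applying linear functionals entrywise gives a set of scalar rows
\[
\Omega_j=\{\omega(R_j):\omega\in B(\cH_{>j})^*,\ \|\omega\|\leq1\}.
\]
For a positive matrix $X\in\bbM_{D_j}$, define
\[
\nu_j(X)=\sup_{\ell\in\Omega_j}\ell X\ell^*.
\]
The function $\nu_j$ is monotone, subadditive and positively homogeneous. Moreover $\nu_0(1)=\|M\|^2$ and $\nu_N(x)=x$. The algorithm will never evaluate these functions.

\begin{lem}\label{L:slice}
The following statements hold.
\begin{enumerate}
\item If $0\leq k\leq j\leq N$, $\ell\in\Omega_j$ and $G\in\bbM_{D_k}$, then
\[
\|\ell A_j\cdots A_{k+1}G\|^2\leq D_k\,\nu_k(GG^*).
\]
\item If $1\leq j\leq N$ and $X\geq0$, then $\nu_j(\Lambda_j(X))\leq d^2\nu_{j-1}(X)$.
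\item We have $\nu_j(I)\leq\|R_j\|^2$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hahn--Banach theorem,
\begin{equation}\label{E:HB}
\|R_ky\|=\sup_{\ell'\in\Omega_k}|\ell'y|,\qquad y\in\bbC^{D_k}.
\end{equation}
This implies (3).

For (1), write $\ell=\omega(R_j)$. The entries of $R_j$ and those of $A_j\cdots A_{k+1}$ act on disjoint sets of sites. Hence, for every $y\in\bbC^{D_k}$,
\[
\ell A_j\cdots A_{k+1}y=(\id\otimes\omega)(R_ky).
\]
The slice map $\id\otimes\omega$ is contractive. If $y$ is a column of $G$, then $yy^*\leq GG^*$, so \eqref{E:HB} shows that this operator has norm at most $\nu_k(GG^*)^{1/2}$. Since $\ell A_j\cdots A_{k+1}G$ is a row of $D_k$ such operators, (1) follows.

For (2), let $\omega_{st}$ be the functional on $B(\cH_j)$ which extracts the $(s,t)$ entry. If $\ell=\omega(R_j)\in\Omega_j$, then
\[
\ell A_j^{st}=(\omega_{st}\otimes\omega)(R_{j-1})\in\Omega_{j-1}.
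\]
Each of the $d^2$ terms of $\ell\Lambda_j(X)\ell^*$ is therefore at most $\nu_{j-1}(X)$.
\end{proof}

A \emph{gauge} is a sequence of invertible matrices $G_j\in\bbM_{D_j}$, $0\leq j\leq N$, with Gaussian rational entries, such that $G_0=1$ and $G_N>0$. Put
\[
\widetilde A_j=G_j^{-1}A_jG_{j-1}.
\]
On $\cE_j=\bigoplus_{k=0}^j\bbC^{D_k}\otimes\cH$ define an operator $L_j$ by
\[
(L_ju)_0=u_0,\qquad (L_ju)_k=u_k-\widetilde A_ku_{k-1}\quad(1\leq k\leq j),
\]
and let $\iota\xi=(\xi,0,\ldots,0)$. Given $\delta>0$, let $S_j$ and $Q_j$ be the operators attached to $L_j$ by Lemma \ref{L:ls}. They depend on the gauge only through $G_0,\ldots,G_j$.

We say that the gauge is \emph{$\delta$-adapted} to a state $\rho$ if
\begin{enumerate}
\item[(G1)] $\nu_j(G_jG_j^*)\leq16\|M\|^2$ for $0\leq j\leq N$;
\item[(G2)] $\|\widetilde A_j\|\leq4d^2$ for $1\leq j\leq N$;
\item[(G3)] $\tr(\rho Q_j)\leq(j+1)D\delta^2$ for $0\leq j\leq N$.
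\end{enumerate}
Each $\widetilde A_k$ is an explicit matrix with at most $Dd$ rows and columns. Thus, if (G2) holds up to the index $j$, then $L_j/(5d^2)$ is encodable, and hence so are $2\delta S_j$ and $I-Q_j$. Condition (G3) says that the least squares problem has a good solution for the given input. The purpose of (G1) is the next estimate.

\begin{lem}\label{L:res}
Let $0\leq i\leq j\leq N$, and suppose that $G_0,\ldots,G_i$ satisfy \textup{(G1)}. Let $\xi\in\cH\otimes\cK$ and $u=S_i\xi$. Then, for every $\ell\in\Omega_j$,
\[
\|\ell A_j\cdots A_{i+1}G_iu_i-\ell A_j\cdots A_1\xi\|^2\leq16(i+1)D\|M\|^2\langle Q_i\xi,\xi\rangle.
\]
\end{lem}

\begin{proof}
Let $f=L_iu-\iota\xi$. Then $u_0=\xi+f_0$ and
\[
G_ku_k=A_kG_{k-1}u_{k-1}+G_kf_k,\qquad1\leq k\leq i.
\]
Solving this recursion, we find that the vector to be estimated equals
\[
\sum_{k=0}^i\ell A_j\cdots A_{k+1}G_kf_k.
\]
By Lemma \ref{L:slice}(1) and (G1), its norm is at most
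\[
4\|M\|\sqrt D\sum_{k=0}^i\|f_k\|\leq4\|M\|\sqrt{(i+1)D}\,\|f\|.
\]
Finally, $\|f\|^2\leq\langle Q_i\xi,\xi\rangle$ by Lemma \ref{L:ls}.
\end{proof}

We now carry out the reduction. The last component of the least squares solution approximates $M$ on the given state. We cut it down so that its norm is at most about $\|M\|$, and then amplify it.

\begin{prop}\label{P:red}
Let $\eta$ be the reciprocal of a positive integer, and put
\[
n=(N+1)D,\qquad\delta=\eta^2/(4n).
\]
Given a gauge which is $\delta$-adapted to $\rho$, and copies of $\rho$, one can find a rational number $0\leq\alpha\leq\|M\|$ and a circuit whose corner $C$ satisfies
\[
\|(\alpha C-M)\psi\|\leq6\eta\|M\|.
\]
The procedure succeeds with probability at least $1-\gamma$. It takes time polynomial in the size of the tensors and of the gauge, in $1/\eta$ and in $\log(1/\gamma)$.
\end{prop}

\begin{proof}
Let $P:\cE_N\to\cH$ be the projection onto the last summand, and put $B=G_NPS_N$ and $Q=Q_N$. Lemma \ref{L:res}, with $i=j=N$ and $\ell=1$, says that
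\[
(B-M)^*(B-M)\leq16n\|M\|^2Q.
\]
Let $r=8n/\eta^2$ and $F=(I-Q)^r$. Since $x(1-x)^{2r}\leq1/(2r)$ on $[0,1]$, we obtain
\[
\|(B-M)F\|\leq\eta\|M\|.
\]
Furthermore $(I-F)^2\leq I-F\leq rQ$, so (G3) gives
\[
\|(I-F)\psi\|^2\leq rn\delta^2\leq\eta^2.
\]
Therefore
\begin{equation}\label{E:BF}
\|BF\|\leq(1+\eta)\|M\|,\qquad\|(BF-M)\psi\|\leq2\eta\|M\|.
\end{equation}
We may write $BF=\alpha_0T$, where $T=2\delta PS_NF$ is an encodable contraction and $\alpha_0=G_N/(2\delta)$ is a known number. Condition (G1) at the index $N$ reads $G_N\leq4\|M\|$. Thus, with $h=\eta\delta/2$, we have
\begin{equation}\label{E:h}
\alpha_0h\leq\eta\|M\|.
\end{equation}

It remains to lower the normalisation from $\alpha_0$ to at most $\|M\|$. Note that $1/h$ is an integer. For $t\in\{h,2h,\ldots,1\}$ let
\[
f_t(x)=\max\{-t,\min\{x,t\}\},\qquad E_t=\|(T-f_t[T])\psi\|^2.
\]
The operator $T-f_t[T]$ is encodable by Theorem \ref{T:tools}(2), so we can estimate all the numbers $E_t$ to within $h^2/2$. Let $t$ be the least value for which the estimate is at most $h^2/2$. Since $E_{t'}=0$ whenever $t'\geq\|T\|$, such a value exists, and it satisfies
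\[
t\leq\|T\|+h,\qquad E_t\leq h^2.
\]
By \eqref{E:BF} and \eqref{E:h}, we have $\alpha_0t\leq(1+2\eta)\|M\|$. Put
\[
\alpha=\frac{\alpha_0t}{1+2\eta}\leq\|M\|.
\]
The function $f_t/t$ is bounded by $1$ and is $(1/h)$-Lipschitz. Hence we can write down a circuit whose corner $C$ is within $\eta$ of $f_t[T]/t$. Then
\begin{align*}
\|(\alpha C-M)\psi\|
&\leq\alpha\eta+(\alpha_0t-\alpha)+\alpha_0E_t^{1/2}+\|(BF-M)\psi\|\\
&\leq(\eta+2\eta+\eta+2\eta)\|M\|.\qedhere
\end{align*}
\end{proof}

\section{Gauges adapted to a state}\label{S:gauge}

We construct an adapted gauge one site at a time. As in the density matrix renormalisation group \cite{Whi}, each new basis is read off from a reduced density matrix. Ours is that of the current least squares solution, pushed through one more tensor.

The difficulty is to avoid losing a constant factor at every site. Lemma \ref{L:res} takes care of this: it compares the solution directly with $A_j\cdots A_1\psi$, and the earlier matrices $G_k$ enter the comparison only through small residuals.

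\begin{prop}\label{P:sweep}
Suppose that $M\neq0$ and that its tensors have Gaussian integer entries. Let $1/\delta\geq4ND$ be an integer. Given copies of $\rho$, one can find a gauge which is $\delta$-adapted to $\rho$, with probability at least $1-\gamma$, in time polynomial in the size of the tensors, $1/\delta$ and $\log(1/\gamma)$.
\end{prop}

\begin{proof}
Put
\[
c=\frac1{16d^2},\qquad\kappa=\prod_{k=1}^N\|A_k\|_2^{-2},
\]
where $A_k$ is viewed as a $D_kd\times D_{k-1}d$ matrix. A non-zero matrix of Gaussian integers has norm at least $1$, and this applies to $M$ and to each $A_k$. By Lemma \ref{L:slice}(3), it follows that
\begin{equation}\label{E:kappa}
\kappa\,\nu_j(I)\leq1\leq\|M\|^2,\qquad0\leq j\leq N.
\end{equation}

We begin with $G_0=1$. Conditions (G1) and (G3) hold at the index $0$, because $\nu_0(1)=\|M\|^2$ and $Q_0=\delta^2(1+\delta^2)^{-1}I$. Let $1\leq j\leq N$, and suppose that $G_0,\ldots,G_{j-1}$ have been found and satisfy the three conditions.

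We first describe how $G_j$ is computed. Let $u=S_{j-1}\psi$, and let
\[
\Theta\in\bbM_{D_{j-1}}\otimes B(\cH_j)
\]
be the partial trace of $u_{j-1}u_{j-1}^*$ over $\cK$ and over all sites other than $\cH_j$. Each entry of $\Theta$ has the form $\tr(\rho S_{j-1}^*ES_{j-1})$, where $E$ is a matrix unit of $\bbM_{D_{j-1}}\otimes B(\cH_j)$ acting on the last summand of $\cE_{j-1}$. Since $2\delta S_{j-1}$ is encodable, Theorem \ref{T:tools}(3) yields a self-adjoint matrix $\widehat\Theta$ with Gaussian rational entries such that
\[
\|\widehat\Theta-\Theta\|\leq c,
\]
except with probability $\gamma/N$. We assume from now on that this inequality holds. Consider the positive map
\[
\Phi:\bbM_{D_{j-1}}\otimes B(\cH_j)\to\bbM_{D_j},\qquad
\Phi(Y)=\tr_{\cH_j}(A_jG_{j-1}YG_{j-1}^*A_j^*),
\]
and compute, in exact arithmetic,
\[
Z=\Phi(\widehat\Theta+2cI)+\kappa I.
\]
Since $\Theta+cI\leq\widehat\Theta+2cI\leq\Theta+3cI$, we have
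\begin{equation}\label{E:Z}
\Phi(\Theta)+c\,\Phi(I)+\kappa I\leq Z\leq\Phi(\Theta)+3c\,\Phi(I)+\kappa I.
\end{equation}
Let $Z=VV^*$ be the Cholesky factorisation. Obtain $G_j$ by rounding the real and imaginary parts of the entries of $\frac54V$ to $O(1+\log(D/\kappa))$ binary places, so that $\|G_j-\frac54V\|\leq\sqrt\kappa/10$. As $\|V^{-1}\|\leq\kappa^{-1/2}$, the singular values of $V^{-1}G_j$ lie in $[1,\sqrt2]$. Hence
\begin{equation}\label{E:G}
Z\leq G_jG_j^*\leq2Z.
\end{equation}
In particular $G_j$ is invertible. When $j=N$, it is a positive number.

We now verify the three conditions at the index $j$. Put
\[
w=A_jG_{j-1}u_{j-1}\in\bbC^{D_j}\otimes\cH\otimes\cK.
\]
Since $A_jG_{j-1}$ acts trivially on $\cK$ and on the other sites, we have
\[
\Phi(\Theta)=\tr_{\cH\otimes\cK}(ww^*),\qquad\Phi(I)=\Lambda_j(G_{j-1}G_{j-1}^*).
\]

For (G1), let $\ell\in\Omega_j$. Lemma \ref{L:slice}(1), with $k=0$, gives $\|\ell A_j\cdots A_1\psi\|\leq\|M\|$. Lemma \ref{L:res}, with $i=j-1$, and condition (G3) at the index $j-1$ then show that
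\[
\|\ell w\|\leq\|M\|+4jD\delta\|M\|\leq2\|M\|.
\]
Since $\ell\Phi(\Theta)\ell^*=\|\ell w\|^2$, we conclude that $\nu_j(\Phi(\Theta))\leq4\|M\|^2$. By Lemma \ref{L:slice}(2) and (G1) at the index $j-1$,
\[
c\,\nu_j(\Phi(I))\leq16cd^2\|M\|^2=\|M\|^2.
\]
Combining these bounds with \eqref{E:kappa}, \eqref{E:Z} and \eqref{E:G}, we get
\[
\nu_j(G_jG_j^*)\leq2(4+3+1)\|M\|^2=16\|M\|^2.
\]

For (G2), note that $c\,\Phi(I)\leq G_jG_j^*$. Therefore
\[
\|G_j^{-1}A_j^{st}G_{j-1}\|\leq c^{-1/2}=4d,\qquad1\leq s,t\leq d.
\]
These are the blocks of the $d\times d$ block matrix $\widetilde A_j$, so $\|\widetilde A_j\|\leq4d^2$.

For (G3), extend $u$ to a vector of $\cE_j\otimes\cK$ by appending the component
\[
u_j=\widetilde A_ju_{j-1}=G_j^{-1}w.
\]
This creates no new residual. Since $\Phi(\Theta)\leq G_jG_j^*$, we have
\[
\|u_j\|^2=\tr\bigl(G_j^{-1}\Phi(\Theta)(G_j^{-1})^*\bigr)\leq D.
\]
Using the extended vector as a competitor in Lemma \ref{L:ls} gives
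\[
\tr(\rho Q_j)\leq\tr(\rho Q_{j-1})+D\delta^2\leq(j+1)D\delta^2.
\]
This completes the induction. All $N$ estimates succeed with probability at least $1-\gamma$.

It remains to bound the running time. By (G3) and Lemma \ref{L:ls}, we have $\|\Theta\|\leq\|S_{j-1}\psi\|^2\leq ND$, and so
\[
\|G_j\|^2\leq2\|Z\|\leq2d(ND+1)\|A_j\|^2\|G_{j-1}\|^2+2.
\]
Thus the integer parts of the entries of $G_j$ have polynomial length. The number of binary places is the same at every step, so all the classical arithmetic takes polynomial time. The circuit used at step $j$ is built afresh from the explicit matrices $\widetilde A_1,\ldots,\widetilde A_{j-1}$. It does not call the circuits of the earlier steps, and hence its size is bounded by a polynomial which does not depend on $j$.
\end{proof}

Our main result follows by combining the two propositions.

\begin{thm}\label{T:main}
There is a quantum algorithm with the following properties. It receives the tensors of an MPO $M$, numbers $\eps,\gamma\in(0,1)$ and copies of a state $\rho$. It runs in time polynomial in the size of the tensors, $1/\eps$ and $\log(1/\gamma)$. With probability at least $1-\gamma$, it returns a rational number $0\leq\alpha\leq\|M\|$ and the description of a circuit whose corner $C$ satisfies
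\[
\|(\alpha C-M)\rho^{1/2}\|_2\leq\eps\|M\|.
\]
The algorithm measures the copies of $\rho$ one at a time, and retains only classical information between them.
\end{thm}

\begin{proof}
If $M=0$, return $\alpha=0$. Otherwise, clear the denominators of the tensors. This multiplies $M$ by a known positive integer, by which we divide $\alpha$ at the end. Let $\eta=1/\lceil6/\eps\rceil$ and $\delta=\eta^2/(4(N+1)D)$. Apply Proposition \ref{P:sweep} and then Proposition \ref{P:red}, each with failure probability $\gamma/2$. If a faulty estimate makes some step impossible, or causes the polynomial time bound to be exceeded, stop and return $\alpha=0$. The copies of $\rho$ are used only through Theorem \ref{T:tools}(3), which gives the last assertion.
\end{proof}

In particular, one further Hadamard test estimates $\tr(\rho M)$ to within $2\eps\|M\|$.

\section{Products, Hamiltonians and the complexity of the norm}\label{S:app}

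Although the circuits in Theorem \ref{T:main} depend on the state, they can be composed. The bound $\alpha\leq\|M\|$ is what prevents an exponential loss in a long product. In the next statement the MPOs may act on different subsets of the qubits, taken in any order.

\begin{thm}\label{T:prod}
Let each of $M_1,\ldots,M_K$ be an MPO or an ordinary gate, and put $\Delta=\prod_k\|M_k\|$. Given copies of $\rho$, one can find a number $0\leq\alpha\leq\Delta$ and a circuit whose corner $C$ satisfies
\[
\|(\alpha C-M_K\cdots M_1)\psi\|\leq\eps\Delta.
\]
The procedure succeeds with probability at least $1-\gamma$, in time polynomial in the size of the data, $1/\eps$ and $\log(1/\gamma)$.
\end{thm}

\begin{proof}
We construct, successively, numbers $\alpha_k\leq\|M_k\|$ and circuits $U_k$ with corners $C_k$. Each circuit has its own ancillas. If $M_k$ is a gate, take $U_k=M_k$ and $\alpha_k=1$. Otherwise, let $\Psi_{k-1}$ be the vector obtained by applying $U_{k-1}\cdots U_1$ to $\psi$, with all ancillas initially zero. One copy of $\rho$ yields one copy of the reduced state of $\Psi_{k-1}$ on the sites of $M_k$. Apply Theorem \ref{T:main} to this state, with parameters $\eps/K$ and $\gamma/K$. Then
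\[
\|(\alpha_kC_k-M_k)\Psi_{k-1}\|\leq\eps\|M_k\|/K.
\]
Projecting the earlier ancillas onto zero gives
\[
\|(\alpha_kC_k-M_k)C_{k-1}\cdots C_1\psi\|\leq\eps\|M_k\|/K.
\]
The circuit $U_K\cdots U_1$ has corner $C=C_K\cdots C_1$. With $\alpha=\alpha_1\cdots\alpha_K$, the vector $(\alpha C-M_K\cdots M_1)\psi$ equals
\[
\sum_{k=1}^K\alpha_1\cdots\alpha_{k-1}\,M_K\cdots M_{k+1}(\alpha_kC_k-M_k)C_{k-1}\cdots C_1\psi.
\]
Each term has norm at most $\eps\Delta/K$. The size of $U_k$, and the number of copies needed to find it, are bounded independently of the earlier circuits. The total time is therefore polynomial.
\end{proof}

Consider now a tensor network on a $K\times N$ rectangular grid. Its $k$-th row is an MPO $M_k$, the \emph{transfer matrix} from the edges below that row to the edges above it.

\begin{cor}\label{C:grid}
The value of a tensor network on a rectangular grid can be estimated, with high probability, to within $\eps\prod_k\|M_k\|$. This takes quantum time polynomial in the size of the network and in $1/\eps$.
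\end{cor}

\begin{proof}
After padding the first and last rows with zeros, the value is $\langle M_K\cdots M_1e,e\rangle$ for a standard basis vector $e$. Apply Theorem \ref{T:prod} with $\psi=e$ and accuracy $\eps/2$, and then estimate $\langle Ce,e\rangle$ to within $\eps/2$.
\end{proof}

When the algorithm of \cite{AL} processes the grid row by row, its scale is $\prod_{k,j}\|A_{k,j}\|$, where the $A_{k,j}$ are the tensors of $M_k$. The scale in Corollary \ref{C:grid} is never larger. For rows as in Example \ref{E:swap}, it is smaller by a factor of at least $d^{N/2}$ per row.

We turn to unitary evolution, where no postselection is needed. Below, $e_0$ denotes the zero state of the ancillas.

\begin{cor}\label{C:ham}
Let $\tau\geq1$ be a given rational number. Let $W$ be a product of $q$ unitaries, each of which is an ordinary gate or has the form $e^{-iH}$ for a given self-adjoint MPO $H$ with $\|H\|\leq\tau$. Given copies of $\rho$, one can find a circuit $U$ such that
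\[
\|U(\psi\otimes e_0)-W\psi\otimes e_0\|\leq\eps.
\]
The procedure succeeds with probability at least $1-\gamma$, in time polynomial in the size of the data, $\tau$, $1/\eps$ and $\log(1/\gamma)$.
\end{cor}

\begin{proof}
We may assume that $\eps<1$. Let $k=\lceil4q\tau^2/\eps^2\rceil$ and $x=\tau^2/k^2\leq1$. For each $H$ put
\[
Y=(1-x/2)(I-iH/k).
\]
This is an MPO whose bond dimension exceeds that of $H$ by at most one. We have $\|Y\|\leq(1-x/2)\sqrt{1+x}\leq1$ and $\|Y-e^{-iH/k}\|\leq x$, so that
\[
\|Y^k-e^{-iH}\|\leq\tau^2/k.
\]
Replacing each exponential by the corresponding $Y^k$ changes $W$ by at most $\eps^2/4$. Apply Theorem \ref{T:prod} to the resulting product of contractions, with accuracy $\eps^2/4$. We get $\alpha\leq1$ and a circuit $U$ with corner $C$ such that $\|\alpha C\psi-W\psi\|\leq\eps^2/2$. Hence $\operatorname{Re}\langle C\psi,W\psi\rangle\geq1-\eps^2/2$, and
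\[
\|U(\psi\otimes e_0)-W\psi\otimes e_0\|^2=2-2\operatorname{Re}\langle C\psi,W\psi\rangle\leq\eps^2.\qedhere
\]
\end{proof}

Controlled exponentials are covered as well, since the tensor product of $H$ with a projection on a control qubit is again an MPO. It follows that an algorithm which prepares its own input may behave as though it had a block encoding of $M$ valid on all states.

\begin{cor}\label{C:sub}
Let $M$ be an MPO, let $\beta>0$ be a given rational bound on $\|M\|$, and let $\eps>0$. There is a unitary $V$, depending only on these data, whose corner is within $\eps$ of $M/\beta$ in operator norm and which has the following property. Let $W$ be a product of $q$ factors, each of which is an ordinary gate or a possibly controlled call to $V$ or $V^*$. Then the output of $W$ on the zero state can be prepared to within $\eps$, with high probability, in time polynomial in the size of the data, $q$ and $1/\eps$.
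\end{cor}

\begin{proof}
The operator
\[
H=\frac1\beta\begin{bmatrix}0&M\\M^*&0\end{bmatrix}
\]
is a self-adjoint MPO of bond dimension at most $2D$, and $\|H\|\leq1$. The operator $\sin H=(e^{iH}-e^{-iH})/(2i)$ is the corner of a circuit containing two controlled exponentials. Let $f$ be the continuous odd function which equals $\arcsin$ on $[0,\sin1]$ and is constant on $[\sin1,1]$. It is Lipschitz, and $f[\sin H]=H$. The construction in Theorem \ref{T:tools}(2), followed by the choice of the upper right block, gives a unitary $V$ whose corner is within $\eps$ of $M/\beta$. This $V$ is a product of polynomially many ordinary gates and controlled copies of $e^{\pm iH}$. Thus Corollary \ref{C:ham} applies to $W$.
\end{proof}

Finally, we consider the norm itself. The number $\alpha$ in Theorem \ref{T:main} is a lower bound for $\|M\|$ whatever the state may be, and it is close to $\|M\|$ for a suitable state. To use this in a proof system, we must allow for witnesses which are not tensor powers. We rely on the de Finetti theorem of Li and Smith \cite[Theorem 1]{LS}, in the following form.

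Let $\sigma$ be a permutation invariant state on $\cH^{\otimes n}$ and let $k<n$. Then there is a mixture of states $\rho^{\otimes k}$ with the following property. Any test which measures $k$ registers one after the other, choosing each measurement according to the earlier outcomes, accepts this mixture and the marginal of $\sigma$ on $k$ registers with probabilities differing by at most
\begin{equation}\label{E:dF}
\left(\frac{2(k-1)^2\ln\dim\cH}{n-k}\right)^{1/2}.
\end{equation}

\begin{thm}\label{T:qma}
Given the tensors of an MPO $M$ and a positive integer $p$ in unary, it is $\QMA$-complete to decide whether $\|M\|\geq1+1/p$ or $\|M\|\leq1$. For every fixed $0<\theta<1$, the problem remains $\QMA$-hard when $d$ and $D$ are suitable constants and the first alternative is replaced by $\|M\|\geq2^{N^\theta}$.
\end{thm}

\begin{proof}
Let $k$ bound the number of copies used in Theorem \ref{T:main} with $\eps=1/(2p+2)$ and $\gamma=1/10$. Since $\ln\dim\cH=N\ln d$, there is an $n$ of polynomial size for which \eqref{E:dF} is at most $1/10$. The witness consists of $n$ registers. The verifier permutes them at random, runs the algorithm on the first $k$, and accepts if $\alpha>1$.

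Suppose that $\|M\|\geq1+1/p$. Take the witness $\psi^{\otimes n}$, where $\psi\in\cH$ is a unit vector with $\|M\psi\|=\|M\|$. With probability at least $9/10$,
\[
\alpha\geq\|\alpha C\psi\|\geq(1-\eps)\|M\|\geq1+\frac1{2p}.
\]
Suppose now that $\|M\|\leq1$. On every state $\rho^{\otimes k}$, the algorithm returns $\alpha\leq1$ with probability at least $9/10$. It measures the registers one at a time, so the de Finetti theorem shows that no witness is accepted with probability greater than $1/5$. Hence the problem is in $\QMA$.

For hardness, we use the local Hamiltonian problem on a line \cite{AGIK,HNN}. For a suitable constant $d$, it is $\QMA$-hard to decide whether the least eigenvalue $\lambda$ of $H=\sum_{j=1}^{N-1}h_j$ is at most $a$ or at least $b$. Here $0\leq h_j\leq I$ acts on the sites $j$ and $j+1$, we have $0\leq a<b\leq N-1$, and $b-a$ is at least inverse polynomial in $N$. After a small perturbation, all the data are Gaussian rational. The operator
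\[
M=(NI-H)/(N-b)
\]
is a sum of nearest neighbour terms, and so is an MPO of bond dimension at most $d^2+2$. Its norm is $(N-\lambda)/(N-b)$. This is at most $1$ if $\lambda\geq b$, and at least $1+1/p$ if $\lambda\leq a$, where $p=\lceil N/(b-a)\rceil$.

Lastly, $M^{\otimes q}$ is an MPO on $qN$ sites with the same bond dimension. Its norm is at most $1$ in the first case and at least $2^{q/p}$ in the second. Some $q$ of polynomial size satisfies $q/p\geq(qN)^\theta$, which proves the last assertion.
\end{proof}

We end by showing that the state cannot be left out of Theorem \ref{T:main}.

\begin{eg}\label{E:state}
Suppose that a polynomial time quantum algorithm, given only the tensors of $M$, returned with high probability a number $0\leq\alpha\leq\|M\|$ and a circuit whose corner satisfies $\|\alpha C-M\|\leq\|M\|/2$. Since $C$ is a contraction, we would have
\[
\|M\|/2\leq\alpha\leq\|M\|.
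\]
Applied to the operators $M^{\otimes q}$ in the previous proof, this would decide a $\QMA$-hard problem. Thus no such algorithm exists unless $\QMA=\BQP$.

This argument does not apply when a bound $\beta\geq\|M\|$ is supplied and one asks only for normalisation $\beta$. Corollary \ref{C:sub} covers that situation for all algorithms which prepare their own input. We do not know whether a single circuit of ordinary gates, accurate on every input, can then be constructed in polynomial time.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AGIK}
D. Aharonov, D. Gottesman, S. Irani and J. Kempe, \emph{The power of quantum systems on a line}, Comm. Math. Phys. \textbf{287} (2009), 41--65.

\bibitem{AL}
I. Arad and Z. Landau, \emph{Quantum computation and the evaluation of tensor networks}, SIAM J. Comput. \textbf{39} (2010), 3089--3121; arXiv:0805.0040.

\bibitem{Ber}
D. W. Berry, \emph{High-order quantum algorithm for solving linear differential equations}, J. Phys. A \textbf{47} (2014), 105301.

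\bibitem{Dum}
E. Dumitrescu, \emph{Matrix product operators in the age of block encoding}, arXiv:2606.19083.

\bibitem{FR}
B. Fefferman and Z. Remscrim, \emph{Eliminating intermediate measurements in space-bounded quantum computation}, Proc. 53rd ACM Symposium on Theory of Computing (2021), 1343--1356.

\bibitem{GSLW}
A. Gily\'en, Y. Su, G. H. Low and N. Wiebe, \emph{Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics}, Proc. 51st ACM Symposium on Theory of Computing (2019), 193--204; arXiv:1806.01838.

\bibitem{Haah}
J. Haah, \emph{Product decomposition of periodic functions in quantum signal processing}, Quantum \textbf{3} (2019), 190.

\bibitem{HNN}
S. Hallgren, D. Nagaj and S. Narayanaswami, \emph{The local Hamiltonian problem on a line with eight states is QMA-complete}, Quantum Inf. Comput. \textbf{13} (2013), 721--750.

\bibitem{HHL}
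A. W. Harrow, A. Hassidim and S. Lloyd, \emph{Quantum algorithm for linear systems of equations}, Phys. Rev. Lett. \textbf{103} (2009), 150502.

\bibitem{Iss}
S. Issel, \emph{Tensor networks as an explicit interface for quantum block-encodings}, arXiv:2510.00935.

\bibitem{KGE}
M. Kliesch, D. Gross and J. Eisert, \emph{Matrix product operators and states: NP-hardness and undecidability}, Phys. Rev. Lett. \textbf{113} (2014), 160503; arXiv:1404.4466.

\bibitem{KESRD}
A. Klingler, M. van der Eyden, S. Stengele, T. Reinhart and G. De las Cuevas, \emph{Many bounded versions of undecidable problems are NP-hard}, SciPost Phys. \textbf{14} (2023), 173; arXiv:2211.13532.

\bibitem{LS}
K. Li and G. Smith, \emph{Quantum de Finetti theorem under fully-one-way adaptive measurements}, Phys. Rev. Lett. \textbf{114} (2015), 160503; arXiv:1408.6829.

\bibitem{NM}
M. Nibbi and C. B. Mendl, \emph{Block encoding of matrix product operators}, Phys. Rev. A \textbf{110} (2024), 042427; arXiv:2312.08861.

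\bibitem{STC}
G. Styliaris, R. Trivedi and J. I. Cirac, \emph{Quantum circuit complexity of matrix-product unitaries}, arXiv:2508.08160.

\bibitem{Whi}
S. R. White, \emph{Density matrix formulation for quantum renormalization groups}, Phys. Rev. Lett. \textbf{69} (1992), 2863--2866.

\end{thebibliography}

\end{document}
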